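\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\CB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Runner removal and canonical bases]{Runner removal, reflection subgroups and isometries of canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berg, Jones and Vazirani showed that removing a runner from the abacus of an $\ell$-core with first part $k$ is an isometry of lattice points which lowers Coxeter length by $k$. Such a projection exists for every finitely generated reflection subgroup of a symmetrizable Kac--Moody Weyl group and every parabolic quotient. We prove that on a Bruhat interval where it lowers length by a constant, it extends to a linear isometry between intersections of quantum Demazure and opposite Demazure modules. This isometry matches the canonical bases, and at $q=1$ it identifies the Richardson varieties. The condition on lengths is necessary. The subgroup need not come from a subalgebra.
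\end{abstract}


\maketitle

\section{Introduction}

The $\ell$-core partitions label the extremal weights of the basic representation of $\widehat{\mathfrak{sl}}_\ell$. They therefore sit inside two much larger objects: they are the extremal elements of the canonical basis, and they are the torus fixed points of the affine Grassmannian. Every parabolic quotient of a symmetrizable Kac--Moody Weyl group plays the same two roles. Given a bijection between sets of extremal weights, one can ask whether it extends to the bases and varieties around them.

Our starting point is the bijection $\Phi_\ell^k$ of Berg and Vazirani \cite{BV} from $\ell$-cores with first part $k$ to $(\ell-1)$-cores with first part at most $k$. Berg, Jones and Vazirani \cite{BJV} proved that its domain lies on a hyperplane of the root lattice, that it is an affine isometry there, and that it lowers length by $k$. Beazley, Nichols, Park, Shi and Youcis \cite{BNPSY} found the type $C$ analogue and showed that it preserves Bruhat order. They asked about types $B$ and $D$, and about a meaning for these maps in Schubert calculus and in the theory of crystals.

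We replace $\widetilde{S}_{\ell-1}\subset\widetilde{S}_\ell$ by any finitely generated reflection subgroup $W'$ of the Weyl group of a symmetrizable Kac--Moody algebra $\g$. Each $W'$-orbit of extremal weights has a projection $\Phi$ onto the extremal weights of a module for the algebra $\g'$ of $W'$. Our main result, Theorem~\ref{t:main}, concerns two weights in one orbit with $\Phi(\mu)\le\Phi(\nu)$. If $\Phi$ lowers their lengths by the same amount, then it extends to a bijection on the whole part of the canonical basis lying between them. This bijection preserves the $q$-Shapovalov form, and in the resulting coordinates the two Richardson varieties have the same equations. If the amounts differ, the varieties have different dimensions. For cores, the theorem applies on the entire hyperplane of \cite{BJV}, and the domain of $\Phi_\ell^k$ is the part where the loss of length is least.

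The underlying isomorphism of posets goes back to Dyer \cite{Dy2}. The closest geometric result is due to Woo \cite{W}, who used the pattern map of Billey and Braden \cite{BB} to identify the Richardson varieties when $\g$ has finite type and the roots of $W'$ are all the roots in a subspace. He embeds one flag variety in the other and compares dimensions. That argument can be adapted when the root vectors for $W'$ satisfy the relations of $\g'$, as they do in type $A$. For a general reflection subgroup no such embedding exists; see Example~\ref{e:noembed}. For the particular subgroup $\widetilde{S}_{\ell-1}$, canonical bases are also compared by the runner removal theorems of James--Mathas \cite{JM} and Fayers \cite{F}, and there is related work on contracting an edge of a Dynkin diagram \cite{Ma,Li,Q}. Our proof uses no map between the two algebras. We compute the action of a raising operator on a quantum version of the Marsh--Rietsch parametrization \cite{MR}, and find that the answer involves only the roots of $W'$.

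\subsection{Organization}

Section~\ref{s:def} defines the projection $\Phi$. Section~\ref{s:bases} recalls canonical bases and Richardson varieties and proves the formula for raising operators. Section~\ref{s:main} contains the main theorem and its consequences. Section~\ref{s:cores} returns to core partitions.

\section{Definitions, Notation and the Projection}\label{s:def}

\subsection{Preliminaries}

Let $\g$ be a complex symmetrizable Kac--Moody algebra with Weyl group $W$, simple reflections $S$, simple roots $\a_s$ and real roots $\Pi=\Pi^+\sqcup\Pi^-$. We scale the invariant form so that $(\a_s,\a_s)\in2\ZZ_{>0}$. Write $l(w)$ for Coxeter length and put $N(w)=\Pi^+\cap w\Pi^-$. A word $t_1\cdots t_m$ in $S$ is reduced if and only if the roots $t_1\cdots t_{j-1}\a_{t_j}$ are all positive, and then they list $N(t_1\cdots t_m)$.

Fix a dominant integral weight $\Lambda$. The set $W\Lambda$ of \emph{extremal weights} is a parabolic quotient of $W$, and every parabolic quotient arises in this way. For $\mu\in W\Lambda$, let $w_\mu$ be the shortest element with $w_\mu\Lambda=\mu$. We call such elements \emph{minimal}. If $w$ is minimal and $s\in S$ satisfies $sw<w$, then $sw$ is minimal. We have
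\begin{equation}\label{e:inv}
N(w_\mu)=\{\beta\in\Pi^+:\langle\mu,\beta^\vee\rangle<0\}.
\end{equation}
Set $l(\mu)=l(w_\mu)$, and write $\mu\le\nu$ if $w_\mu\le w_\nu$ in Bruhat order.

\subsection{Reflection subgroups}

Let $W'\subset W$ be generated by finitely many reflections, and let $\Pi'=\{\beta\in\Pi:s_\beta\in W'\}$. We use the following results of Deodhar \cite{De} and Dyer \cite{Dy1,Dy2}; see also \cite[Section 5.7]{MP}.

There is a finite set $\Delta'\subset\Pi'\cap\Pi^+$ whose pairings $\langle\beta,\gamma^\vee\rangle$ form the Cartan matrix of a Kac--Moody algebra $\g'$ with Weyl group $W'$. Sending the simple roots of $\g'$ to $\Delta'$ identifies its real roots with $\Pi'$, and this preserves signs and pairings. The set $\Delta'$ may be linearly dependent, while the simple roots of $\g'$ are independent as usual. We symmetrize $\g'$ by the form inherited from $\g$, and we mark objects attached to $\g'$ with a prime when necessary.

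Each $w\in W$ factors uniquely as $w=w'd(w)$ with $w'\in W'$ and $N(d(w))\cap\Pi'=\emptyset$. The inversion set of $w'$ in $W'$ is
\begin{equation}\label{e:flat}
N'(w')=N(w)\cap\Pi'.
\end{equation}

\subsection{The projection on extremal weights}

Let $\Orb\subset W\Lambda$ be a $W'$-orbit. If $w\Lambda\in\Orb$, then $\omega=d(w)\Lambda\in\Orb$ pairs nonnegatively with $\Delta'$. It is the only such point of $\Orb$, because $\omega-u\omega$ is a nonnegative combination of $\Delta'$ for every $u\in W'$. Choose a weight $\Lambda'$ of $\g'$ with $\langle\Lambda',\beta^\vee\rangle=\langle\omega,\beta^\vee\rangle$ for $\beta\in\Delta'$. Define a map from weights of $\g'$ to weights of $\g$ by
\[ \iota\Big(\Lambda'-\sum_{\beta\in\Delta'}c_\beta\beta\Big)=\omega-\sum_{\beta\in\Delta'}c_\beta\beta. \]
It is affine and $W'$-equivariant, and its linear part preserves the invariant form. A nontrivial sum of positive roots is nonzero, so $\Lambda'$ and $\omega$ have the same stabilizer in $W'$. Hence $\iota$ restricts to a bijection $W'\Lambda'\to\Orb$.

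\begin{definition}
The \emph{projection} $\Phi:\Orb\to W'\Lambda'$ is the inverse of this bijection. The \emph{drop} of $\mu\in\Orb$ is $\kappa(\mu)=l(\mu)-l'(\Phi(\mu))$.
\end{definition}

The weights $\mu$ and $\Phi(\mu)$ have the same pairings with $\Pi'$. So \eqref{e:inv} and \eqref{e:flat} give
\begin{equation}\label{e:drop}
w_{\Phi(\mu)}=(w_\mu)',\qquad \kappa(\mu)=|N(w_\mu)\setminus\Pi'|.
\end{equation}

\begin{example}\label{e:CD}
Let $\g$ have type $C_n^{(1)}$ with $n\ge4$, and let $\Lambda=\Lambda_0$. The extremal weights correspond to the points $\ba$ of the coroot lattice $\ZZ^n$. The short roots generate a subgroup $W'$ of type $D_n^{(1)}$, and the points with even coordinate sum form an orbit. The drop counts the hyperplanes $2x_i\in\ZZ$ strictly separating $\ba$ from the fundamental alcove, so
\[ \kappa(\ba)=2\sum_i|a_i|-\#\{i:a_i>0\}. \]
The roots $\e_{n-1}\pm\e_n$ of $\Delta'$ differ by a root of $\g$. Thus the root vectors of $\g$ for $\pm\Delta'$ do not satisfy the relations of $\g'$.
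\end{example}

\section{Canonical bases and Richardson varieties}\label{s:bases}

Everything in this section applies to $\g'$ as well as to $\g$.

\subsection{The canonical basis}

Let $U=U^-U^0U^+$ be the quantized enveloping algebra of $\g$ over $\QQ(q)$, with its usual elements $e_s,f_s,K_s$ and parameters $q_s=q^{(\a_s,\a_s)/2}$. We write $[n]_s$ for quantum integers and $f_s^{(a)}$ for divided powers, with $f_s^{(a)}=0$ for $a<0$. Let $\A=\ZZ[q,q^{-1}]$, and let $\A_0$ be the ring of rational functions regular at $q=0$.

Let $V$ be the irreducible $U$-module with highest weight vector $v_\Lambda$, and let $V_\A$ be its integral form. The $q$-Shapovalov form is the symmetric bilinear form on $V$ for which the weight spaces are orthogonal, $(v_\Lambda,v_\Lambda)=1$, and $(f_su,v)=(u,q_s^{-1}K_se_sv)$. An \emph{isometry} will mean a linear bijection preserving this form. The canonical basis $\CB$ of $V$ has the following properties. See \cite{K1,Lu} for the first two, and \cite[Sections 3--4]{K2} and \cite[Section 8.2]{K3} for the third.

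\begin{enumerate}
\item[(C1)] $\CB$ is an $\A$-basis of $V_\A$ consisting of bar-invariant weight vectors, and $(b,c)\in\delta_{b,c}+q\A_0$ for $b,c\in\CB$. Consequently $(v,v)\ne0$ for $v\ne0$, the lattice $L=\A_0\CB$ equals $\{v:(v,v)\in\A_0\}$, and $0$ is the only bar-invariant vector of $V_\A\cap qL$.

\item[(C2)] For each $s$, the Kashiwara operators $\tilde e_s,\tilde f_s$ preserve $L$ and, modulo $qL$, divide $\CB$ into strings $b_0,\dots,b_n$ with $b_a\equiv\tilde f_s^{\,a}b_0$. Call $a$ the \emph{depth} of $b_a$. The elements of positive depth span $f_sV$, and $f_s^{(a)}b_0-b_a$ is an $\A$-combination of elements of depth greater than $a$.

\item[(C3)] For $\sigma\in W\Lambda$, let $v_\sigma$ be the unique element of $\CB$ of weight $\sigma$. Each of $U^+_\A v_\nu$ and $U^-_\A v_\mu$ is spanned over $\A$ by a subset of $\CB$. The first contains $v_\sigma$ exactly when $\sigma\le\nu$, and the second exactly when $\sigma\ge\mu$. If $t_1\cdots t_m$ is a reduced word for $w_\nu$, then $U^+v_\nu$ is spanned by the vectors $f_{t_1}^{a_1}\cdots f_{t_m}^{a_m}v_\Lambda$.
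\end{enumerate}

Our main object is the finite dimensional space
\[ V^\mu_\nu=U^-v_\mu\cap U^+v_\nu,\qquad\text{with basis }\ \CB^\mu_\nu=\CB\cap V^\mu_\nu. \]

Let $T_s$ denote Lusztig's operator $T'_{s,-1}$ on $V$ and on $U$ \cite[Chapters 5, 37, 39--40]{Lu}. These operators satisfy the braid relations, $T_s(uv)=T_s(u)T_s(v)$, and $T_s^{-1}(f_s)=-K_s^{-1}e_s$. We need three more facts about them.

\begin{enumerate}
\item[(T1)] If $e_sv=0$ and $\langle\wt v,\a_s^\vee\rangle=n$, then $T_sv=f_s^{(n)}v$. Hence the restriction of $T_s$ to $\ker e_s$ preserves the form, and by (C1) and (C2) it sends $\CB\cap\ker e_s$ into $\CB$. In particular $T_wv_\Lambda=v_{w\Lambda}$.

\item[(T2)] For a reduced word $t_1\cdots t_r$, the elements $Y_i=T_{t_1}\cdots T_{t_{i-1}}(f_{t_i})$ lie in $U^-$. For $i<j$ there is an integer $c$ such that $Y_iY_j-q^cY_jY_i$ is a linear combination of nonempty products of $Y_{i+1},\dots,Y_{j-1}$. This is the Levendorskii--Soibelman relation \cite{LS}; see \cite[Section 4]{Ki} for the symmetrizable case.

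\item[(T3)] If $w\a_t=\a_s$, then $T_w(f_t)=f_s$. Indeed, $T_w(f_t)$ is a multiple of $f_s$ by (T2). Applying $T_wT_t=T_sT_w$ to a highest weight vector of weight $\rho$ shows that the multiple is $1$.
\end{enumerate}

\subsection{Richardson varieties}

Setting $q=1$ gives the irreducible $\g$-module $E=\CC\otimes_\A V_\A$. Let $G$ be the Kac--Moody group, with Borel subgroups $B^\pm$. The flag variety $X=G[v_\Lambda]\subset\mathbf{P}(E)$ is the disjoint union of the cells $B^+[v_\sigma]$, and also of the cells $B^-[v_\sigma]$ \cite{Ku1}. The Schubert and Richardson varieties, taken with their reduced structure, are
\[ X_\nu=\bigcup_{\sigma\le\nu}B^+[v_\sigma],\qquad X^\mu_\nu=X_\nu\cap\bigcup_{\sigma\ge\mu}B^-[v_\sigma]. \]
For $x\le y$, the analogous variety $X^x_y\subset G/B^+$ is irreducible of dimension $l(y)-l(x)$ \cite[Section 6]{Ku2}. If $x=w_\mu$ and $y=w_\nu$, then it maps birationally onto $X^\mu_\nu$. The next lemma is a standard application of Frobenius splitting.

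\begin{lemma}\label{l:span}
For $\mu\le\nu$, the linear span of $X^\mu_\nu$ in $E$ has basis $\CB^\mu_\nu$.
\end{lemma}

\begin{proof}
By (C3), $\CB^\mu_\nu$ is a basis of $U(\mathfrak n^+)v_\nu\cap U(\mathfrak n^-)v_\mu$. The first of these spaces is the span of $X_\nu$. The second is the union of the spans of the $X^\mu_\zeta$ for $\zeta\ge\nu$. So it suffices to show that a linear form vanishing on $X^\mu_\nu$ agrees on $X_\nu$ with a linear form vanishing on $X^\mu_\zeta$.

In positive characteristic, Schubert varieties in $G/B^+$ are Frobenius split compatibly with their Richardson subvarieties. This is due to Mathieu; see \cite[Proposition 5.3]{KS} and its proof. The splitting descends to $X_\zeta$ by \cite[Lemma 1.1.8]{BK}. By \cite[Sections 1.2 and 1.6]{BK} it has two consequences over $\CC$: the scheme $X_\nu\cap X^\mu_\zeta$ is reduced, and sections of the hyperplane bundle on $X_\nu\cup X^\mu_\zeta$ extend to $X_\zeta$. We may therefore glue the given form on $X_\nu$ to zero on $X^\mu_\zeta$ and extend. Every section on $X_\zeta$ is a linear form by \cite[Theorem 8.2.2]{Ku1}.
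\end{proof}

\subsection{Positive subexpressions and monomials}

Fix a reduced word $\mathbf t=t_1\cdots t_m$ for $y\in W$, and let $J\subset\{1,\dots,m\}$. Let $x_j$ be the product, in order, of the $t_i$ with $i\in J$ and $i\le j$. Put
\[ x=x_m,\qquad \gamma_j=x_{j-1}\a_{t_j}\quad(1\le j\le m). \]
Following \cite{MR}, we call $J$ \emph{positive} if every $\gamma_j$ is positive. Every $x\le y$ is the product of a positive subset \cite[Lemma 3.5]{MR}. One reads $\mathbf t$ from the right and takes each letter that shortens what remains of $x$.

Suppose that $J$ is positive. Its letters form a reduced word, so $N(x_p)=\{\gamma_i:i\in J,\ i\le p\}$. Since $x_{j-1}^{-1}\gamma_j$ is positive,
\begin{equation}\label{e:tail}
\gamma_j\notin N(x_p)\quad\text{for } j>p.
\end{equation}
Hence the part of $J$ after position $p$ is positive for $t_{p+1}\cdots t_m$, with roots $x_p^{-1}\gamma_j$.

\begin{definition}
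For a vector of integers $\ba=(a_j)_{j\notin J}$, define the \emph{monomial}
\[ v_J(\ba)=g_1\cdots g_mv_\Lambda,\qquad g_j=\begin{cases}T_{t_j}&j\in J,\\ f_{t_j}^{(a_j)}&j\notin J.\end{cases} \]
Let $M_J\subset V$ be the span of the monomials. For $1\le j\le m$, put
\[ n_j(\ba)=\Big\langle x\Lambda-\sum_{i>j,\ i\notin J}a_i\gamma_i,\ \gamma_j^\vee\Big\rangle. \]
\end{definition}

The following lemma is the main computation of the paper. It may be compared with the way simple root subgroups are moved through positive subexpressions in \cite[Section 11]{MR}. We write $\mathbf 1_j$ for the $j$th unit vector.

\begin{lemma}\label{l:raise}
If $J$ is positive and $s\in S$ satisfies $sx>x$, then for $\ba\ge0$ we have
\[ e_s\,v_J(\ba)=\sum_{j\notin J,\ \gamma_j=\a_s}[\,n_j(\ba)-a_j+1\,]_s\ v_J(\ba-\mathbf 1_j). \]
\end{lemma}

\begin{proof}
Let $F_j=T_{x_{j-1}}(f_{t_j})$, an element of $U^-$ of weight $-\gamma_j$. Moving the braid operators to the right gives
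\begin{equation}\label{e:pbw}
v_J(\ba)=\prod_{j\notin J}F_j^{(a_j)}\cdot v_{x\Lambda},
\end{equation}
with the factors in increasing order. Let $P_j$ be the span of all the vectors $\prod_{i\ge j,\,i\notin J}F_i^{c_i}\cdot v_{x\Lambda}$. Let $R_j$ be the span of the nonempty products of the $F_i$ with $i\in J$ and $i<j$.

We claim that $R_jP_j=0$, and use descending induction on $j$. For $i\in J$ the root $x^{-1}\gamma_i$ is negative, so $x\Lambda-\gamma_i$ is not a weight of $V$. This settles $j=m+1$. If $j\in J$, then $P_j=P_{j+1}$ and $R_j\subset R_{j+1}$. If $j\notin J$, then $R_j=R_{j+1}$, and the letters of $J$ before $j$ followed by $t_j$ form a reduced word. For this word (T2) gives $R_jF_j\subset F_jR_j+R_j$. So $R_j$ kills $P_j=\sum_cF_j^cP_{j+1}$, which proves the claim.

Now suppose that $j\notin J$ and $\gamma_j\ne\a_s$. Since also $\a_s\notin N(x)$, the word just used stays reduced when $s$ is placed in front. Apply (T2) to the first and last letters of this longer word, then apply $T_s^{-1}$ and multiply on the left by $-K_s$. We obtain
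\[ e_sF_j-q^cF_je_s\in K_sR_j \]
for some integer $c$. Both $K_sR_j$ and $e_sF_j-F_je_s$ lie in $U^-U^0$, so the triangular decomposition forces $c=0$. By the claim, $e_s$ commutes with $F_j$ on the $F_j$-stable space $P_j$.

Thus $e_s$ passes through every factor of \eqref{e:pbw} with $\gamma_j\ne\a_s$. If $\gamma_j=\a_s$, then $F_j=f_s$ by (T3), and we use
\[ e_sf_s^{(a)}v=f_s^{(a)}e_sv+[\langle\wt v,\a_s^\vee\rangle-a+1]_s\,f_s^{(a-1)}v. \]
Finally $e_sv_{x\Lambda}=0$ because $sx>x$.
\end{proof}

\begin{corollary}\label{c:max}
Let $J$ be positive and $p\in J$. Then $e_{t_p}$ kills $g_{p+1}\cdots g_mv_\Lambda$, and the factor $g_p$ of $v_J(\ba)$ may be replaced by $f_{t_p}^{(-n_p(\ba))}$. In particular, monomials are bar-invariant and lie in $V_\A$.
\end{corollary}

\begin{proof}
The part of $J$ after $p$ has product $x_p^{-1}x$, which is lengthened by $t_p$ on the left. None of its roots $x_p^{-1}\gamma_j$ equals $\a_{t_p}$, because $x_p\a_{t_p}=-\gamma_p$. So the sum in Lemma~\ref{l:raise} is empty. The weight of $g_{p+1}\cdots g_mv_\Lambda$ has pairing $-n_p(\ba)$ with $\a_{t_p}^\vee$, and (T1) applies. If this pairing is negative, the vector is zero by integrability.
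\end{proof}

\begin{proposition}\label{p:dense}
Let $J$ be positive, with $x=w_\mu$ and $y=w_\nu$. At $q=1$, the points $\big[\sum_\ba z^\ba v_J(\ba)\big]$ with all $z_j\in\CC^\times$ form a dense subset of $X^\mu_\nu$. Moreover, $M_J=V^\mu_\nu$.
\end{proposition}

\begin{proof}
The first statement is the parametrization of \cite{MR}, and we recall why it holds. At $q=1$ the operator $T_s$ is a lift $\dot s\in G$ of $s$. So the point in question is $h_1\cdots h_m[v_\Lambda]$, where $h_j=\dot t_j$ for $j\in J$ and $h_j=\exp(z_jf_{t_j})$ otherwise. Since $h_j\in B^+t_jB^+$ and $\mathbf t$ is reduced, the coset $h_1\cdots h_mB^+$ lies in $B^+yB^+$ and determines every $z_j$. It lies in $B^-xB^+$ because the $\gamma_j$ are positive. These cosets thus form a subset of dimension $l(y)-l(x)$ of the irreducible variety $X^x_y$, and so are dense in it.

We have $M_J\subset U^-v_\mu$ by \eqref{e:pbw}, and $M_J\subset U^+v_\nu$ by Corollary~\ref{c:max} and (C3). By density and Lemma~\ref{l:span}, the monomials at $q=1$ span a space of dimension $|\CB^\mu_\nu|$. Hence $\dim M_J\ge\dim V^\mu_\nu$.
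\end{proof}

\section{The projection $\Phi$ extends to an isometry of canonical bases}\label{s:main}

\subsection{The main theorem}

Let $\g$, $\Lambda$, $W'$ and $\Orb$ be as in Section~\ref{s:def}.

\begin{theorem}\label{t:main}
Let $\mu,\nu\in\Orb$ satisfy $\Phi(\mu)\le\Phi(\nu)$. Then $\mu\le\nu$ and $\kappa(\mu)\le\kappa(\nu)$, and the following are equivalent.
\begin{enumerate}
\item $\kappa(\mu)=\kappa(\nu)$.
\item The interval $[\mu,\nu]$ of $W\Lambda$ lies in $\Orb$, and $\Phi$ maps it isomorphically onto $[\Phi(\mu),\Phi(\nu)]$.
\item There is an isometry $\phi:V^\mu_\nu\to V^{\Phi(\mu)}_{\Phi(\nu)}$ such that:
\begin{enumerate}
\item $\phi$ maps $\CB^\mu_\nu$ onto $\CB^{\Phi(\mu)}_{\Phi(\nu)}$, and $\wt b=\iota(\wt\phi(b))$ for $b\in\CB^\mu_\nu$;
\item $\phi(v_\sigma)=v_{\Phi(\sigma)}$ for every $\sigma\in[\mu,\nu]$;
\item at $q=1$, $\phi$ maps $X^\mu_\nu$ isomorphically onto $X^{\Phi(\mu)}_{\Phi(\nu)}$, matching their intersections with the cells $B^\pm[v_\sigma]$ and $B'^\pm[v_{\Phi(\sigma)}]$.
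\end{enumerate}
\end{enumerate}
\end{theorem}

Since $\phi$ matches bases, it also identifies the closures of the two varieties in projective space over $\ZZ$. The proof occupies the next two subsections.

\subsection{The projection on reduced words}

We first extend the description of $\Phi_\ell^k$ by subexpressions in \cite[Section 4.2]{BJV}. Let $\mathbf t=t_1\cdots t_m$ be a reduced word for $y$, and put
\[ d_j=d(t_1\cdots t_j),\qquad \beta_j=d_{j-1}\a_{t_j}. \]
Call the position $j$ \emph{inner} if $\beta_j\in\Pi'$, and \emph{outer} otherwise.

The element $d_{j-1}^{-1}$ preserves the signs of the roots in $\Pi'$, and $t_j$ changes only the signs of $\pm\a_{t_j}$. So if $j$ is outer, then $d_j=d_{j-1}t_j$. If $j$ is inner, then $\beta_j$ is positive, and $s_{\beta_j}=d_{j-1}t_jd_{j-1}^{-1}$ changes no signs in $\Pi'$ except those of $\pm\beta_j$. In this case $\beta_j\in\Delta'$ and $d_j=d_{j-1}$.

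The letters $s_{\beta_j}$ at the inner positions therefore form a word $\mathbf t'$ for $y'$, which we index by these same positions. The root $t_1\cdots t_{j-1}\a_{t_j}$ is $W'$-conjugate to $\beta_j$, so there are $|N(y)\cap\Pi'|$ inner positions. Thus $\mathbf t'$ is reduced by \eqref{e:flat}. If $y=w_\nu$, there are $\kappa(\nu)$ outer positions.

Suppose that $J$ contains every outer position, and let $J'$ be the set of its inner positions. By induction on $j$, the partial products of $J$ in $\mathbf t$ and of $J'$ in $\mathbf t'$ satisfy
\begin{equation}\label{e:match}
x_j=x_j'd_j,\qquad \gamma_j=x'_{j-1}\beta_j.
\end{equation}
Hence $\gamma_j\in\Pi'$ exactly when $j$ is inner. Taking $\Orb=W'y\Lambda$, we have $\Phi(x\Lambda)=x'\Lambda'$. The monomials for $J$ and $J'$ are indexed by the same vectors $\ba$, and
\begin{equation}\label{e:same}
\gamma_j=\gamma_j'\quad\text{and}\quad n_j(\ba)=n'_j(\ba)\qquad\text{for inner } j.
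\end{equation}

\begin{definition}
The pair $(\mathbf t,J)$ is \emph{admissible} for $W'$ if $J$ is positive and contains every outer position, and $x$ and $y$ are minimal.
\end{definition}

For an admissible pair, $J'$ is positive by \eqref{e:same}, and $x'$ and $y'$ are minimal by \eqref{e:drop}.

\begin{lemma}\label{l:adm}
If $\Phi(\mu)\le\Phi(\nu)$, then $\mu\le\nu$ and $\kappa(\mu)\le\kappa(\nu)$. If also $\kappa(\mu)=\kappa(\nu)$, then there is an admissible pair with $x=w_\mu$ and $y=w_\nu$.
\end{lemma}

\begin{proof}
Let $\mathbf t$ be a reduced word for $w_\nu$. Choose a positive subset $J'$ for $\mathbf t'$ with product $w_{\Phi(\mu)}$, and add all the outer positions to form $J$. By \eqref{e:match} we have $x\Lambda=\mu$. Hence $w_\mu\le x\le w_\nu$, and
\[ l(\mu)\le l(x)\le|J|=l'(\Phi(\mu))+\kappa(\nu). \]
This proves the first statement. If equality holds throughout, then $x=w_\mu$ and the letters of $J$ form a reduced word, so $\gamma_j$ is positive for $j\in J$. For $j\notin J$, the root $\gamma_j=\gamma'_j$ is positive by the choice of $J'$.
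\end{proof}

\subsection{The projection on monomials}

\begin{proposition}\label{p:key}
For every admissible pair, $v_J(\ba)\mapsto v_{J'}(\ba)$ defines an isometry $\phi:M_J\to M_{J'}$ that maps $\CB\cap M_J$ onto $\CB'\cap M_{J'}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:dense}, both spaces are spanned by canonical basis elements. It is therefore enough to construct the isometry and show that it sends $\CB\cap M_J$ into $\CB'$. We use induction on $m$, for all $W'$ at once. The case $m=0$ is clear. Let $s=t_1$. Deleting the first position leaves a positive subset for which both products are minimal. We call this pair the \emph{tail} and write $\widehat M$ for the span of its monomials.

\smallskip
\emph{Case 1: $1\in J$.} By Corollary~\ref{c:max}, $e_s$ kills $\widehat M$. By (T1), $T_s:\widehat M\to M_J$ is an isometry matching canonical bases.

If position $1$ is inner, then $\beta_1=\a_s$, and the tail is admissible for $W'$ with the same $d_j$. Let $\widehat\phi$ be its isometry. The preceding paragraph applies to $\g'$ too, so we may take $\phi=T_s\widehat\phi\,T_s^{-1}$.

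If position $1$ is outer, then $s$ preserves the signs of $\Pi'$, so $sW's$ has simple roots $s\Delta'$. The tail is admissible for $sW's$, with $sd_j$ and $s\beta_j$ in place of $d_j$ and $\beta_j$. After identifying $s\Delta'$ with $\Delta'$, it yields the same $\g'$, $\Lambda'$, $\mathbf t'$ and $J'$. We may take $\phi=\widehat\phi\,T_s^{-1}$.

\smallskip
\emph{Case 2: $1\notin J$ and $sx>x$.} Here position $1$ is inner, $\beta_1=\a_s$, and $sx'>x'$ by \eqref{e:flat}. The tail is admissible for $W'$, and gives an isometry $\widehat\phi:\widehat M\to\widehat M'$ which commutes with $K_s$. Apply Lemma~\ref{l:raise} to the tail in $V$ and in $V'$. By \eqref{e:same} the two formulas have the same terms and coefficients. So $\widehat M$ and $\widehat M'$ are stable under $e_s$, and $\widehat\phi$ commutes with $e_s$.

We have $M_J=\sum_af_s^a\widehat M$, and likewise for $M_{J'}$. For weight vectors $u,v\in\widehat M$, adjointness and the commutation relations express $(f_s^au,f_s^cv)$ as a combination of the $(e_s^iu,e_s^jv)$. The coefficients depend only on $a$, $c$, $q_s$ and the eigenvalues of $K_s$ on $u$ and $v$. Hence the rule
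\[ \phi\Big(\sum_af_s^au_a\Big)=\sum_af_s^a\,\widehat\phi(u_a) \]
preserves the form. It is well defined and bijective because $(v,v)\ne0$ for $v\ne0$ on both sides. It commutes with $e_s$, $f_s$ and $K_s$, and therefore with $\tilde f_s$. It matches the monomials, so it commutes with the bar involution. By (C1) it sends $M_J\cap L$ into $L'$.

Since $M_J$ is stable under $e_s$ and $f_s$, the finite set $\CB\cap M_J$ is a union of strings. Since $M_J=\widehat M+f_sM_J$, (C2) shows that its elements of depth $0$ lie in $\widehat M$. Let $b_a\in\CB\cap M_J$ have depth $a$. The vector $f_s^{(a)}b_0-b_a$ is an $\A$-combination of deeper elements of $\CB\cap M_J$, so descending induction on depth gives $\phi(b_a)\in V'_\A$. Also
\[ \phi(b_a)\equiv\tilde f_s^{\,a}\,\widehat\phi(b_0)\equiv b'\pmod{qL'} \]
for some $b'\in\CB'\cup\{0\}$. The difference $\phi(b_a)-b'$ is bar-invariant, so it vanishes by (C1). As $\phi$ is injective, $\phi(b_a)\in\CB'$.

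\smallskip
\emph{Case 3: $1\notin J$ and $sx<x$.} Again $\a_s\in\Pi'$. Since $\a_s\in N(x)$, there is $p\in J$ with $\gamma_p=\a_s$, and this position is inner. Let $I=J\setminus\{p\}$. Its partial products are $x_j$ for $j<p$ and $sx_j$ for $j\ge p$. Its roots are $\gamma_j$ for $j\le p$ and $s\gamma_j$ for $j>p$, and these are positive by \eqref{e:tail}. Its product $sx$ is minimal. So $(\mathbf t,I)$ is admissible and falls under Case 2.

By Corollary~\ref{c:max}, $v_J(\ba)$ is the monomial for $I$ obtained by setting $a_p=-n_p(\ba)$. By \eqref{e:same}, $v_{J'}(\ba)$ is the monomial for $I'$ with the same exponents. The isometry for $I$ therefore restricts to the required isometry for $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The inequalities are in Lemma~\ref{l:adm}. Each of (2) and (3) gives $l(\nu)-l(\mu)=l'(\Phi(\nu))-l'(\Phi(\mu))$, by comparing ranks or dimensions. This is (1).

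Assume (1). Lemma~\ref{l:adm} and Propositions~\ref{p:dense} and~\ref{p:key} give an isometry $\phi$ matching the canonical bases. On monomials, $\phi^{-1}$ sends weight $\chi$ to weight $\iota(\chi)$. This proves (a).

If $\chi\in[\Phi(\mu),\Phi(\nu)]$, then $\phi^{-1}(v_\chi)$ is the element of $\CB$ of weight $\iota(\chi)$, so $\iota(\chi)\in[\mu,\nu]$ by (C3). Conversely, let $\sigma\in[\mu,\nu]$, and let $\chi$ be the weight of $\phi(v_\sigma)$. Then $\iota(\chi)=\sigma$, and the definition of $\iota$ gives
\[ (\Lambda',\Lambda')-(\chi,\chi)=(\omega,\omega)-(\sigma,\sigma)=0. \]
So $\chi$ is extremal by \cite[Proposition 11.4]{Kac}, and it lies in $[\Phi(\mu),\Phi(\nu)]$ by (C3). Thus $\Phi$ is a bijection between the two intervals, and (b) holds.

By Lemma~\ref{l:adm}, $\Phi^{-1}$ preserves order and $\kappa$ is constant on $[\mu,\nu]$. If $\sigma\le\tau$ in $[\mu,\nu]$, then the previous paragraph applied to $[\mu,\tau]$ gives $\Phi(\sigma)\le\Phi(\tau)$. This proves (2).

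Since $\phi$ matches bases, it specializes to a linear isomorphism at $q=1$. It matches the dense subsets of Proposition~\ref{p:dense}, and hence their closures. A point of $X$ lies in $B^-[v_\sigma]$ exactly when $\sigma$ is the highest weight occurring in it, and in $B^+[v_\sigma]$ exactly when $\sigma$ is the lowest. The map $\iota$ strictly preserves the dominance order on weights, so the cells correspond. This proves (c).
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}\label{c:sing}
Under the equivalent conditions of Theorem~\ref{t:main}, a neighborhood of $[v_\mu]$ in $X_\nu$ is isomorphic to the product of $\CC^{\kappa(\mu)}$ with a neighborhood of $[v_{\Phi(\mu)}]$ in $X_{\Phi(\nu)}$.
\end{corollary}

\begin{proof}
The point $[v_\mu]$ has a neighborhood $\CC^{l(\mu)}\times(X_\nu\cap B^-[v_\mu])$ by \cite[Section 7.3]{Ku1}, and similarly for $\g'$. The second factors agree by (c).
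\end{proof}

The next statement lifts Dyer's bound on the rank needed to realize a Bruhat interval \cite{Dy2}.

\begin{corollary}
Let $\mu<\nu$ be any extremal weights, and put $n=l(\nu)-l(\mu)$. Then the space $V^\mu_\nu$, together with its form, its canonical basis and the variety $X^\mu_\nu$, already occurs for a Kac--Moody algebra with at most $n$ simple roots.
\end{corollary}

\begin{proof}
Let $W'$ be generated by the $n$ reflections along a maximal chain from $\mu$ to $\nu$. Then $|\Delta'|\le n$ by \cite[Corollary 3.11]{Dy1}. Each step of the chain has the form $\sigma<s_\beta\sigma$, where $\beta\in\Pi'$ is positive and $\langle\sigma,\beta^\vee\rangle>0$. So its image under $\Phi$ is an increasing chain, and $\kappa(\nu)\le\kappa(\mu)$. The theorem gives the reverse inequality, and then the isometry.
\end{proof}

\begin{example}
In Example~\ref{e:CD}, the points $\e_1-\e_n$ and $2\e_n$ both have drop $3$. We pass from the first to the second by reflecting in $x_1+x_n=1$ and then in $x_1=x_n$, each time moving away from the fundamental alcove. So the theorem applies, and identifies a Richardson variety in the affine Grassmannian of $Sp_{2n}$ with one in the affine Grassmannian of $Spin_{2n}$.
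\end{example}

\begin{example}\label{e:noembed}
The isomorphisms of the theorem need not come from a torus equivariant embedding $X'\to X$. Take $\g$ of type $C_3$, let $W'$ be generated by the short roots, and let $\Orb$ be the orbit of $\Lambda=\e_1+\e_2+\e_3$. Then $X$ is the Lagrangian Grassmannian and $X'\cong\mathbf P^3$. The image of an equivariant embedding inducing $\iota$ would be an irreducible threefold with fixed point set $\Orb$. For each extremal weight $\sigma\notin\Orb$, the coordinate of $v_\sigma$ would vanish on it, since otherwise $[v_\sigma]$ would lie in the closure of a torus orbit. In the chart of symmetric $3\times3$ matrices around $[v_\Lambda]$, these coordinates are the principal minors of odd size. Their vanishing says that $z_{11}=z_{22}=z_{33}=z_{12}z_{13}z_{23}=0$, which defines a set of dimension $2$.
\end{example}

\section{Relation with the bijection of Berg--Jones--Vazirani}\label{s:cores}

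\subsection{$\Phi$ interpreted on the abacus}

Let $\ell\ge3$, $\g=\widehat{\mathfrak{sl}}_\ell$ and $\Lambda=\Lambda_0$. The \emph{beads} of a partition $\lambda$ are the integers $\lambda_j-j$ for $j\ge1$. The other integers are \emph{gaps}, and the \emph{runners} are the residue classes modulo $\ell$. This is the balanced abacus of \cite{BJV}, shifted by one level. A partition is an $\ell$-core when the beads precede the gaps on each runner. We identify an $\ell$-core with the extremal weight $\Lambda_0-\sum\a_{j-i}$, where the sum is over its boxes $(i,j)$ and subscripts are read modulo $\ell$. Bruhat order is then containment of diagrams \cite{La}.

The positive real roots are $\a_{b,c}=\a_{b+1}+\dots+\a_c$, where $b<c$ lie on different runners and the pair is taken up to translation by $\ell$. Let $\theta_\lambda$ be the indicator function of the beads. The pairing of $\lambda$ with $\a_i^\vee$ is the number of addable boxes of residue $i$ minus the number of removable ones. Summing gives
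\begin{equation}\label{e:beads}
\langle\lambda,\a_{b,c}^\vee\rangle=\sum_{n\in\ZZ}\big(\theta_\lambda(b+n\ell)-\theta_\lambda(c+n\ell)\big).
\end{equation}

For $k\ge0$, let $\mathcal H_\ell^k$ be the set of $\ell$-cores in which $k-1$ is the last bead on its runner. In root lattice coordinates, this is the set of all lattice points on the hyperplane $H_\ell^k$ of \cite{BJV}. For $\lambda\in\mathcal H^k_\ell$, let $\lambda^-$ be the $(\ell-1)$-core obtained by removing that runner. When $\lambda_1=k$, this is $\Phi_\ell^k(\lambda)$ by definition. Let $h(\lambda)$ be the number of beads after $k-1$, and let $r(\lambda)$ be the number of runners they occupy. Let $W'\cong\widetilde S_{\ell-1}$ be generated by the reflections in the $\a_{b,c}$ with neither $b$ nor $c$ on the removed runner.

\begin{proposition}\label{p:cores}
The set $\mathcal H_\ell^k$ is a $W'$-orbit, on which $\Phi(\lambda)=\lambda^-$ and
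\[ \kappa(\lambda)=k+2h(\lambda)-r(\lambda). \]
In particular $\kappa(\lambda)\ge k$, with equality exactly when $\lambda_1=k$.
\end{proposition}

\begin{proof}
The group $W'$ fixes one coordinate of the root lattice and contains every lattice translation that does so. Hence $\mathcal H_\ell^k$ is an orbit. Renumber the remaining positions in order by $\ZZ$, so that for one $\lambda$ the remaining beads become those of $\lambda^-$. This renumbering identifies $W'$ with $\widetilde S_{\ell-1}$, so it has the same property for every $\lambda$ in the orbit. It preserves the sums \eqref{e:beads}. Therefore we may take $\Lambda'=\Lambda_0$, and $\Phi(\lambda)=\lambda^-$.

Translate $\a_{b,c}$ so that $c$ is the last bead on its runner. Then \eqref{e:beads} is negative exactly when $b$ is a gap. By \eqref{e:drop}, we must count such pairs $b<c$ with one entry on the removed runner. Write $h=h(\lambda)$. The bead $c=k-1$ belongs to row $h+1$, so it follows $\lambda_{h+1}=k+h$ gaps. If instead $c$ lies on a runner with $i\ge1$ beads after $k-1$, then it follows $i-1$ gaps of the removed runner. These contribute $h-r(\lambda)$ in all, and the other runners contribute nothing. The last statement holds because $r(\lambda)\le h$, and $h=0$ exactly when $\lambda_1=k$.
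\end{proof}

The lattice point $\ba$ corresponds to the weight $\Lambda_0+\ba-\frac12(\ba,\ba)\delta$, so the invariant form measures Euclidean distance between lattice points. The isometry and the length formula of \cite{BJV} are thus recovered from the map $\iota$ and Proposition~\ref{p:cores}. Theorem~\ref{t:main} strengthens them as follows. Let $\omega_k$ be the partition formed by the positive terms of the sequence $k,\ k-(\ell-1),\ k-2(\ell-1),\dots$.

\begin{theorem}
Let $\eta,\lambda\in\mathcal H_\ell^k$ with $\eta^-\subset\lambda^-$. Runner removal extends to an isometry $V^\eta_\lambda\to V^{\eta^-}_{\lambda^-}$ matching the canonical bases and the Richardson varieties if and only if
\[ 2h(\eta)-r(\eta)=2h(\lambda)-r(\lambda). \]
In particular, if $\lambda_1=k$, then $\Phi_\ell^k$ extends to such an isometry from $V^{\omega_k}_\lambda$ onto the whole Demazure module of $\Phi^k_\ell(\lambda)$. It carries $X^{\omega_k}_\lambda$ onto the Schubert variety of $\Phi_\ell^k(\lambda)$ in the affine Grassmannian of $SL_{\ell-1}$.
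\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{t:main} combined with Proposition~\ref{p:cores}. The $\ell$-core $\omega_k$ has first part $k$, and the beads of its nonzero rows all lie on the removed runner. So $\omega_k^-=\emptyset$, which gives the rest.
\end{proof}

\begin{example}
Let $\ell=3$, $k=2$ and $\lambda=(2,2,1,1)$, so that $\omega_2=(2)$ and $\lambda^-=(2,1)$. The word $s_0s_1s_2s_0$ for $\lambda$ has outer positions $J=\{2,4\}$. The isometry acts on the canonical basis by
\[ f_1f_0v_\Lambda\mapsto v_{\Lambda'},\qquad f_0^{(a)}f_1^{(2)}f_2f_0v_\Lambda\mapsto f_1^{(a)}f_0v_{\Lambda'}\quad(a=0,1,2). \]
In these bases, both varieties are the quadric cone in $\mathbf P^3$ parametrized by $[1:z_3:z_1z_3:z_1^2z_3]$.
\end{example}

\begin{example}
Let $\ell=4$ and $k=0$. The cores $\eta=(1,1)$ and $\lambda=(3,1,1,1)$ lie in $\mathcal H_4^0$, and both have $h=r=1$. The theorem identifies the interval between them, with its basis and its variety, with the interval of $3$-cores from $(1)$ to $(3,1,1)$. Since $\eta_1\ne\lambda_1$, this interval is not contained in the domain of any $\Phi_4^k$.
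\end{example}

\begin{thebibliography}{BNPSY}

\bibitem[BNPSY]{BNPSY} E. Beazley, M. Nichols, M. H. Park, X. Shi and A. Youcis, \emph{Bijective projections on parabolic quotients of affine Weyl groups}, J. Algebraic Combin. \textbf{41} (2015).

\bibitem[BJV]{BJV} C. Berg, B. Jones and M. Vazirani, \emph{A bijection on core partitions and a parabolic quotient of the affine symmetric group}, J. Combin. Theory Ser. A \textbf{116} (2009).

\bibitem[BV]{BV} C. Berg and M. Vazirani, \emph{$(\ell,0)$-Carter partitions, a generating function, and their crystal theoretic interpretation}, Electron. J. Combin. \textbf{15} (2008).

\bibitem[BB]{BB} S. Billey and T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003).

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

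\bibitem[De]{De} V. Deodhar, \emph{A note on subgroups generated by reflections in Coxeter groups}, Arch. Math. \textbf{53} (1989).

\bibitem[Dy1]{Dy1} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990).

\bibitem[Dy2]{Dy2} M. Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991).

\bibitem[F]{F} M. Fayers, \emph{Another runner removal theorem for $v$-decomposition numbers of Iwahori--Hecke algebras and $q$-Schur algebras}, J. Algebra \textbf{310} (2007).

\bibitem[JM]{JM} G. James and A. Mathas, \emph{Equating decomposition numbers for different primes}, J. Algebra \textbf{258} (2002).

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[K1]{K1} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991).

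\bibitem[K2]{K2} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).

\bibitem[K3]{K3} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994).

\bibitem[Ki]{Ki} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012).

\bibitem[Ku1]{Ku1} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem[Ku2]{Ku2} S. Kumar, \emph{Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody groups}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[KS]{KS} S. Kumar and K. Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014); arXiv:1203.6126.

\bibitem[La]{La} A. Lascoux, \emph{Ordering the affine symmetric group}, in Algebraic combinatorics and applications, Springer, 2001.

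\bibitem[LS]{LS} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991).

\bibitem[Li]{Li} Y. Li, \emph{Quantum groups and edge contraction}, preprint, 2023.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} R. Maksimau, \emph{Categorical representations and KLR algebras}, Algebra Number Theory \textbf{12} (2018).

\bibitem[MR]{MR} B. R. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004).

\bibitem[MP]{MP} R. Moody and A. Pianzola, \emph{Lie algebras with triangular decompositions}, Wiley, 1995.

\bibitem[Q]{Q} T. Qin, \emph{Subdivision and runner removal theorems}, arXiv:2602.22494.

\bibitem[W]{W} A. Woo, \emph{Interval pattern avoidance for arbitrary root systems}, Canad. Math. Bull. \textbf{53} (2010).

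\end{thebibliography}

\end{document}
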